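# Bound-state double-β decay in an arbitrary host

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theory of bound-state two-neutrino and neutrinoless double-β decays from a free ion to an atom in any molecule or solid, and include atomic exchange. Within the independent-electron Dirac theory, we determine the exact range of the integrated electron strength over all hosts, which bounds the bound-state decay rate. We then prove, with an explicit error bound, that the strength of the vacant levels is compensated by the continuum in every smooth observable. For typical atomic parameters and an energy scale of 100 keV, the compensation holds to about 1% of the bound-state contribution. The sum of the bound and continuum rates can therefore be carried over from a free ion to a solid, but the vacant levels leave no separate signature in experiments such as SuperNEMO.

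## I. Introduction

Neutrinoless double-β (0νββ) decay would show that lepton number is violated and that neutrinos are Majorana particles [1]. The experiments that search for it also record large samples of two-neutrino (2νββ) decays. Their spectra test nuclear models and constrain new interactions, so small atomic effects have become relevant.

One such effect is the creation of a β electron in a bound orbit. It was described for single-β decay by Bahcall [2] and observed in bare ¹⁶³Dy [3]. Babič, Štefánik, Krivoruchenko and Šimkovic [4] introduced the double-β modes 0ν(2ν)EPβ, where EP denotes electron placement:

$$
{}^A_Z\mathrm X\to{}^{\;\;\;A}_{Z+2}\mathrm Y+e^-_{\rm b}+e^-+(\bar\nu_e+\bar\nu_e).\tag{1}
$$

They computed the rates from the vacant levels of a free daughter ion, without exchange. For the isotopes in common use they found two-neutrino branching ratios of order 10⁻⁵, and they concluded that this mode is within experimental reach. They left the case of a crystal open.

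Later calculations have added exchange and radiative corrections to the screened phase-space factors [5–7], and have studied the overlap of the electron shells [8]. To our knowledge, all of them treat a free ion. Most sources are solids, however, and the Rydberg series of a free ion does not exist in a solid. A lattice also modulates the continuum [9].

In this paper we treat an arbitrary host and obtain two results. The first is a sharp two-sided bound on the integrated strength, Eq. (11), which limits the bound-state rate. The second, Eq. (17), shows that smooth observables do not depend on the vacant levels of the host, even when exchange is included.

Both results use ideas from other fields. The first is an inequality of the Chebyshev–Markov–Stieltjes type [10]. Such inequalities are known for densities of states on lattices [11], and the splitting of a Laplace transform in our proof follows the theory of one-sided approximation [12]. The second is a quantitative relativistic form of the invariance theorem of von Laue, Friedel and Heine [13], and uses a Combes–Thomas estimate [14]. Gruzinov and Bahcall [15] found numerically a similar insensitivity for electron capture in the Sun. What is new here is the treatment of double-β decay, with sharp limits on its rate and explicit errors that cover exchange.

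Section II defines the strength of a β electron in a host, and Sec. III expresses the phase-space factors through it. Section IV bounds the bound-state strength, and Sec. V proves the compensation. Estimates and experimental consequences are given in Sec. VI, and conclusions in Sec. VII.

## II. Relativistic electron wave functions in a host

We use ħ = c = 1. After the decay the electrons move in a static, time-reversal-invariant mean field,

$$
h=-i\boldsymbol\alpha\cdot\nabla+\beta m_e+V(\mathbf r),\tag{2}
$$

with spectral projector Π(dE). The daughter nucleus has a finite radius $R$ and lies at the origin. We call everything outside a sphere of radius $a\sim1$ Å the exterior. It need not be central, periodic or weak.

The weak current creates a left-handed $j=1/2$ electron on the nuclear surface. We describe this by a source spinor $\chi_\sigma$, defined through the upper and lower components of a wave function:

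$$
\langle\chi_\sigma|\psi\rangle=\int\frac{d\Omega}{\sqrt{4\pi}}\,\big[\psi_{\rm up}(R\mathbf n)-\psi_{\rm low}(R\mathbf n)\big]_\sigma .\tag{3}
$$

In a central field its modulus is $|f_{-1}(R)|$ for an $s_{1/2}$ state and $|g_{+1}(R)|$ for a $p_{1/2}$ state, where $f$ and $g$ are the usual radial functions. We spread the source over a thin shell to make it normalizable. All bounds below survive the limit of zero thickness.

Let $P$ project on the orbitals $\phi_n$ occupied before the decay, which we take to form Kramers pairs. The occupied part of χ annihilates the parent Slater determinant. The new electron is therefore added in the orbital $\xi=(1-P)\chi$, and its strength is

$$
d\mu(E)=\langle\xi|\Pi(dE)|\xi\rangle,\qquad
\langle\xi|\psi\rangle=\langle\chi|\psi\rangle-\sum_n\langle\chi|\phi_n\rangle\langle\phi_n|\psi\rangle .\tag{4}
$$

The sum contains Pauli blocking and exchange. To first order in the change of the orbitals it is the standard exchange amplitude [5,16]. A Hermitian 2×2 spin matrix that commutes with time reversal is a multiple of the identity, so the index σ can be dropped.

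Reference [4] corresponds to a free ion with the $\phi_n$ replaced by orbitals of the daughter. In that case

$$
\frac{d\mu}{dE}=\sum_{n\ge n_{\min}}B_n\,\delta(E-E_n)+\frac2\pi F(Z+2,E)\,pE\;\theta(E-m_e).\tag{5}
$$

Here $F$ is the Fermi function, $B_n=f_{n,-1}^2(R)+g_{n,+1}^2(R)$, and $\sum_nB_n$ is the Fermi sum over the vacant levels.

It will be useful to write, without approximation,

$$
\xi=\chi_{\rm in}-\eta .\tag{6}
$$

The spinor $\chi_{\rm in}$ is χ minus the inner-shell part of $P\chi$, cut off smoothly so that it vanishes beyond a radius $b<a$. The remainder η comes from the outer occupied shells.

## III. Phase-space factors

We consider $0^+\to0^+$ transitions and keep the usual factorization of the nuclear matrix elements [4,17]. As in Refs. [4–6], the excitation energy of the spectator electrons is omitted from the antineutrino phase space. Radiative corrections are not considered.

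After the antineutrino directions are integrated out, each electron enters only through its spin matrix, which is proportional to $d\mu$. The rates are thus bilinear in μ, and the constants follow by comparing Eq. (5) with the standard continuum formulas:

$$
G^{2\nu}=\frac{G_\beta^4}{960\pi^5m_e^2\ln2}\iint d\mu(E)\,d\mu(E')\,(Q+2m_e-E-E')_+^5,\tag{7}
$$

$$
G^{0\nu}=\frac{G_\beta^4m_e^2}{128\pi^3R^2\ln2}\iint d\mu(E)\,d\mu(E')\,\delta(Q+2m_e-E-E').\tag{8}
$$

Here $G_\beta=G_F\cos\theta_C$ and $x_+=\max(x,0)$. The integrals run over positive energies, including the bound levels.

Splitting μ into discrete and continuous parts separates the modes. The cross terms are the 0ν(2ν)EPβ phase-space factors in a general host. With Eq. (5) they reduce to those of Ref. [4].

## IV. Bound-state strength in an arbitrary host

In this section the potential is central and given for $r<a$. The host may be any self-adjoint operator that coincides there with Eq. (2).

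Fix a partial wave $(\kappa,m_j)$. Let $u(r,z)=(rf,rg)$ be the regular radial solution at complex energy $z$, normalized at the origin independently of $z$. It is an entire function of $z$ of exponential type, and it is real on the real axis.

Inside the sphere, this partial wave of every stationary state is a multiple $c\,u(r,E)$. Summing $|c|^2$ over the states defines a positive measure ρ. For any real radial spinor φ supported in the sphere,

$$
\langle\varphi|\Pi(dE)|\varphi\rangle=\hat\varphi(E)^2\,d\rho(E),\qquad \hat\varphi(z)=\int_0^a dr\,u(r,z)\cdot\varphi(r).\tag{9}
$$

The exterior enters only through ρ.

Without exchange, the $s_{1/2}$ strength is $f_{-1}^2(E,R)\,d\rho$. The prefactor changes by about 10⁻⁵ per keV, so we absorb it in the normalization of $u$. The measure ρ of a window of vacant levels is then their $s_{1/2}$ Fermi sum. The same holds for $p_{1/2}$.

For a given $E>0$, consider a cavity with a reflecting wall at $r=a$ and the boundary condition $u(a,\lambda)\parallel u(a,E)$. The energy $E$ is one of its levels λ. These levels have the strengths

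$$
w(\lambda)=\Big[\int_0^a dr\,u(r,\lambda)^2\Big]^{-1}.\tag{10}
$$

We shall prove that **every host satisfies**

$$
\boxed{\;\sum_{0<\lambda<E}w(\lambda)\;\le\;\rho\big((0,E]\big)\;\le\sum_{0<\lambda\le E}w(\lambda)\;}\tag{11}
$$

**and that neither limit can be improved.** Each side has an additive error of at most $w(0)$. The energy zero lies in the middle of the Dirac gap, so $w(0)$ is of relative order $e^{-2m_ea}<10^{-200}$, and we omit it.

Let $N_0(E)$ be the midpoint of the range (11). The Fermi sum of the vacant levels in a window $[E_1,E_2]$ within a gap of the host then obeys

$$
\Big|\sum_nB_n-\big[N_0(E_2)-N_0(E_1)\big]\Big|\le\tfrac12\big[w(E_1)+w(E_2)\big]\tag{12}
$$

in each partial wave. For a narrow window, the largest Fermi sum that any host can produce is $w$, the strength of one cavity level.

To prove Eq. (11), take two hosts and let δ denote differences between them. Inside the sphere, the kernel of $\delta(h-z)^{-1}$ is regular and solves the homogeneous radial equation in both arguments. It therefore equals $d(z)\,u(r,z)u(r',z)^T$ for some function $d$ analytic off the real axis. By Eq. (9),

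$$
d(z)\,\hat\varphi(z)^2=\int\frac{\hat\varphi(E)^2\,d\,\delta\rho(E)}{E-z}\tag{13}
$$

for every φ. Stieltjes inversion gives $\delta\rho([E_1,E_2])=-(2\pi i)^{-1}\oint d(z)\,dz$, where the contour crosses the real axis at $E_1$ and $E_2$. We may assume that no level lies at these points, since the general case follows by continuity of $w$ and $N_0$.

For a real $E_0$, choose $\varphi=w(E_0)\,u(r,E_0)$ for $r<a$ and write $k(z)=\hat\varphi(z)$. Then $k(E_0)=1$. The measure $d\nu=k^2d\rho$ has total mass $\|\varphi\|^2=w(E_0)$ in every host, and

$$
d(z)=\frac1{k(z)^2}\int\frac{d\,\delta\nu(E)}{E-z}.\tag{14}
$$

The radial equation shows that $(z-z')\int_0^a u(r,z)\cdot u(r,z')\,dr$ is, up to a sign, the Wronskian of the two solutions at $r=a$. The zeros of $k$ are thus the other levels of the cavity that has a level at $E_0$. They are real and infinite in number. With $l=\lambda-E_0$, Hadamard's theorem gives

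$$
\frac1{k(E_0+iy)^2}=e^{icy}\prod_{l\ne0}\Big(\frac{e^{-iy/l}}{1-iy/l}\Big)^2=\int dt\,q(t)\,e^{iyt},
$$

where $c$ is real and $\sum l^{-2}<\infty$. Each factor in parentheses is the characteristic function of a centered exponential variable with variance $l^{-2}$. Hence $q$ is a probability density.

The product also shows that $|k|$ grows faster than any power of $|\mathrm{Im}\,z|$. We can therefore open the contour into two vertical lines, which gives $\delta\rho([E_1,E_2])=J(E_2)-J(E_1)$ with

$$
J(E_0)=-\frac1{2\pi}\int dy\,d(E_0+iy)=\int d\,\delta\nu(E)\,\Theta(E-E_0).
$$

The integral over $y$ is elementary and yields

$$
\Theta(x)=\begin{cases}\displaystyle\int_0^\infty dt\,q(t)e^{xt},&x<0,\\[2mm]\displaystyle-\int_{-\infty}^0dt\,q(t)e^{xt},&x>0.\end{cases}\tag{15}
$$

Thus $\Theta(0^+)\le\Theta\le\Theta(0^-)$ and $\Theta(0^-)-\Theta(0^+)=1$. In every host, $\int\Theta\,d\nu$ lies in one and the same interval of length $w(E_0)$. Taking $E_1=0$ and $E_2=E$ confines $\rho((0,E])$ to a fixed interval of length $w(E)$, up to $w(0)$.

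It remains to locate this interval. A cavity, decoupled from its exterior, is itself an admissible host. Vary its boundary condition so that a level approaches $E$ from below or from above. The measure ν then concentrates on that level, and $\int\Theta\,d\nu$ reaches the upper or the lower end of its range. The corresponding values of $\rho((0,E])$ are the two sides of Eq. (11). This proves the inequality and its sharpness.

Exchange with the inner shells multiplies $d\rho$ by $|\hat\chi_{\rm in}(E)|^2$, which does not depend on the exterior. By the triangle inequality, the outer shells change the square root of the strength of any window by at most $\|\eta\|$. If the site mixes $s_{1/2}$ and $p_{1/2}$ waves, their interference is at most twice the geometric mean of their strengths.

## V. Compensation by the continuum

Equation (11) allows the bound-state rate to vary widely between hosts. A detector, however, measures $\int\Phi\,d\mu$ with a smooth weight $\Phi(E)$, and we now show that this quantity is fixed far more tightly. No central symmetry is needed.

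Let $h'$ be any reference Hamiltonian that agrees with $h$ for $r<a$. It may have a Coulomb tail, a flat exterior or a wall. Define $\varepsilon=\langle\eta|h|\eta\rangle/\|\eta\|^2$ and

$$
I[\Phi]=\langle\chi_{\rm in}|\Phi(h')|\chi_{\rm in}\rangle-2\,\mathrm{Re}\,\langle\eta|\Phi(h')|\chi_{\rm in}\rangle+\Phi(\varepsilon)\|\eta\|^2 .\tag{16}
$$

This expression involves only the interior potential, the occupied parent orbitals with their mean energy, and the freely chosen reference. No vacant level of the host appears in it.

Put $\ell=(a-b)/2$. Let $\bar S(E)$ be the strength of $\chi_{\rm in}$ averaged with a normalized Lorentzian of half-width $1/\ell$, taking the larger of its values for $h$ and $h'$. **For every $n\ge5$ and every real Φ whose derivatives up to order $n$ are bounded and integrable,**

$$
\boxed{\;\Big|\int\Phi\,d\mu-I[\Phi]\Big|\le2\int dE\,\big|\Phi^{(n)}\big|\left[\frac{\bar S}{(2\ell)^n}+\frac{\|\eta\|\sqrt{\ell\bar S}}{\ell^{\,n}}\right]+\frac12\max|\Phi''|\;\big\|(h-\varepsilon)\eta\big\|^2\;}\tag{17}
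$$

If Φ varies on a scale Λ, the first two terms are suppressed by $(\ell\Lambda)^{-n}$, and $1/\ell$ is only a few keV. The last term is quadratic in the energy spread of the outer occupied shells.

For the proof, let $\psi=(h-z)^{-1}\chi_{\rm in}$ and $\psi'=(h'-z)^{-1}\chi_{\rm in}$, with $z=E\pm iy$, $y>0$ and $s=y\ell$. Let $M(r)$ be the integral of $|\psi|^2$ outside the radius $r$.

For $b<r<a$, the continuity equation and self-adjointness make the flux of $\psi^\dagger\boldsymbol\alpha\psi$ through the sphere of radius $r$ equal to $2yM(r)$ in magnitude. The radial current cannot exceed the density, so $2yM\le-dM/dr$. It follows that

$$
M(b+\ell)\le e^{-2s}\|\psi\|^2,\tag{18}
$$

and likewise for $\psi'$. The spectral representation also gives

$$
\|\psi\|^2,\ \|\psi'\|^2\le\pi\ell\,\bar S(E)\,\max(1,s^{-2}).\tag{19}
$$

Let $\vartheta(r)$ equal 1 for $r<b+\ell$ and fall linearly to zero at $r=a$. The two Hamiltonians agree on its support, so $(h'-z)\vartheta\psi=\chi_{\rm in}-i(\boldsymbol\alpha\cdot\nabla\vartheta)\psi$. Therefore

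$$
\psi-\psi'=(1-\vartheta)\psi-i(h'-z)^{-1}(\boldsymbol\alpha\cdot\nabla\vartheta)\psi .\tag{20}
$$

Here $|\nabla\vartheta|\le1/\ell$ and $\|(h'-z)^{-1}\|\le1/y$. Equations (18) and (19) then give

$$
\|\psi-\psi'\|\le\sqrt{\pi\ell\bar S}\,(1+s^{-1})^2e^{-s}.\tag{21}
$$

In the scalar product of Eq. (20) with $\chi_{\rm in}$, the first term drops out. In the second, the resolvent acts on $\chi_{\rm in}$ and supplies another factor $e^{-s}$:

$$
\big|\langle\chi_{\rm in}|\psi-\psi'\rangle\big|\le\pi\bar S\,(1+s^{-2})e^{-2s}.\tag{22}
$$

Next, let τ be a real measure whose Stieltjes transform $T(z)$ decays exponentially with $y$. Start from $\pi\int\Phi\,d\tau=\mathrm{Im}\int dE\,\Phi(E)T(E+i0)$. Integrate by parts $n$ times in $y$, use $\partial_yT=i\partial_ET$, and move the derivatives onto Φ. This gives

$$
\Big|\int\Phi\,d\tau\Big|\le\frac1{\pi(n-1)!}\int dE\,|\Phi^{(n)}(E)|\int_0^\infty dy\,y^{n-1}|T(E+iy)| .\tag{23}
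$$

Now expand $\langle\xi|\Phi(h)|\xi\rangle$ using Eq. (6), and compare the three terms with Eq. (16).

For the first term, Eqs. (22) and (23) give $\bar S(2\ell)^{-n}$ multiplied by $1+4/[(n-1)(n-2)]$.

For the cross term, $|T|$ is at most $2\|\eta\|$ times the right side of Eq. (21). This gives $\|\eta\|\sqrt{\ell\bar S}\,\ell^{-n}$ multiplied by

$$
\frac2{\sqrt\pi}\Big[1+\frac2{n-1}+\frac1{(n-1)(n-2)}\Big].
$$

Both multipliers are below 2 for $n\ge5$.

For the last term, expand Φ about ε. The linear term has zero expectation value in η, and Taylor's remainder is the last term of Eq. (17). This completes the proof.

The result carries over to two electrons. For a symmetric weight $K(E,E')$ and two hosts,

$$
\iint K\,(d\mu_1d\mu_1-d\mu_2d\mu_2)=\int\Phi\,d(\mu_1-\mu_2),\qquad\Phi(E)=\int K(E,E')\,d(\mu_1+\mu_2)(E').\tag{24}
$$

The restriction to positive energies can be imposed by a smooth cutoff inside the empty Dirac gap. The weight of Eq. (7) then has five bounded derivatives, so Eq. (17) applies with $n=5$. It also applies to two-neutrino spectra folded with a smooth resolution function. For Eq. (8), it applies to the slow electron when the fast one is described by a smooth Fermi function.

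## VI. Results and discussion

The inequalities above hold exactly in the stated model. The numbers in this section are estimates of their size.

It is convenient to express a Fermi sum as an equivalent width of continuum, $W=\sum_nB_n/S_0$. Here $S_0$ is the threshold value of the continuum density in Eq. (5). With the Fermi function of Ref. [4], in atomic units,

$$
S_0=\frac{16Z'(2Z'R)^{2\gamma-2}}{\Gamma(2\gamma+1)^2},\qquad Z'=Z+2,\qquad\gamma=\sqrt{1-\alpha^2Z'^2},\tag{25}
$$

where $R=1.2A^{1/3}$ fm is expressed in Bohr radii.

Semiclassically, a cavity level carries the strength of one level spacing $\pi/t_a$, where $t_a$ is the time of flight from the nucleus to the wall. Screening lengthens this time. The unscreened field thus gives a generous estimate of the ceiling in Eq. (12):

$$
W_{\max}\approx\tfrac{3\pi}2\sqrt{2Z'}\,a^{-3/2}\quad\text{(a.u.)}.\tag{26}
$$

Table I shows that a host cannot raise the two-neutrino branching ratio much above 10⁻³. In a host with no vacant bound level the ratio is zero.

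**Table I.** Free-ion Fermi sums and ratios $\Gamma^{2\nu{\rm EP}\beta}/\Gamma^{2\nu\beta\beta}$ from Ref. [4], with the quantities derived here. The ceiling is the free-ion ratio times $W_{\max}/W$. It refers to $a=1.2$ Å and a narrow window of levels, without exchange.

| Isotope | $\sum B_n$ [a.u.] | Free-ion ratio | $S_0$ [a.u.] | $W$ [eV] | $W_{\max}$ [eV] | Ceiling |
|---|---|---|---|---|---|---|
| ⁷⁶Ge | 74.95 | 3.07×10⁻⁵ | 209 | 9.8 | 310 | 1×10⁻³ |
| ⁸²Se | 94.76 | 1.83×10⁻⁵ | 232 | 11 | 320 | 5×10⁻⁴ |
| ¹⁰⁰Mo | 244.5 | 3.29×10⁻⁵ | 350 | 19 | 350 | 6×10⁻⁴ |
| ¹³⁰Te | 195.2 | 2.29×10⁻⁵ | 586 | 9.1 | 390 | 1×10⁻³ |
| ¹³⁶Xe | 215.2 | 2.40×10⁻⁵ | 651 | 9.0 | 400 | 1×10⁻³ |

To evaluate Eq. (17), take $\Phi=\exp[-(E-m_e)^2/2\Lambda^2]$ with $\Lambda=100$ keV. This weight counts the vacant levels in full, together with the slow continuum electrons. The Cauchy–Schwarz inequality for Hermite polynomials gives $\int|\Phi^{(n)}|\,dE\le\sqrt{2\pi\,n!}\,\Lambda^{1-n}$.

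We choose $a=1.2$ Å and $b=0.6$ Å, so that $1/\ell=6.6$ keV. As order-of-magnitude atomic inputs we adopt $\bar S=10S_0$, $\|\eta\|^2=S_0\times1$ keV, and an rms energy spread of 1 keV for η. For $n=10$, the three terms of Eq. (17), divided by $S_0$, are about

$$
10^{-5}\ \text{eV},\qquad2\times10^{-3}\ \text{eV},\qquad5\times10^{-2}\ \text{eV}.\tag{27}
$$

These should be compared with $W\approx10$ eV.

Consider now one parent atom and two final potentials. The first has the Coulomb tail of the free ion. The second is flat beyond $r=a$, with a continuum that starts below the lowest vacant level of the ion, so the Rydberg series is absent. Their values of $I[\Phi]$ differ only through ε. A shift of 30 eV in ε contributes about $3\times10^{-3}$ eV in the units of Eq. (27).

The two predictions therefore agree to about 0.1 eV, or 1% of the bound-state strength of the ion. The strength removed from the vacant levels reappears in the continuum.

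The same result tells us how to use free-ion calculations for solids. In the approximation of Ref. [4], the available strength is that of χ minus that of the occupied daughter levels. The former is independent of the exterior, by Eq. (17) with $\eta=0$. The deep levels do not reach the exterior, so only the occupied valence strength can change. Neglecting valence binding energies and doubly bound terms, as in Ref. [4], Eqs. (7) and (24) give

$$
G^{2\nu}_{\rm host}=G^{2\nu\beta\beta}_{\rm ion}+\Big(1-\frac{2\pi\,\delta n}{\sum_nB_n}\Big)G^{2\nu{\rm EP}\beta}_{\rm ion},\tag{28}
$$

up to the remainder in Eq. (17). The ion must be given the interior potential of the host. The quantity $\delta n$ is the excess of the electron density at the nucleus in the host over that in the ion. A dependence on this density is familiar from chemical effects in single-β decay [18].

The EPβ term is thus needed at the 10⁻⁵ level even for a metal, where it represents continuum strength. Calculations restricted to the continuum of a free ion omit it. For the same reason, detecting a term of this shape would not show that any electron was bound.

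Detecting the term at all is difficult. In a tracking detector with threshold $W_t$, ordinary decays with one electron below threshold outnumber 2νEPβ events by about $W_t/W$. For ⁸²Se and an optimistic $W_t=30$ keV, they make up 5% of all decays. A 5σ excess then requires

$$
N\approx\frac{25\times0.05}{(1.83\times10^{-5})^2}\approx4\times10^9\tag{29}
$$

decays, even with perfect efficiency and no systematic error. A SuperNEMO exposure of 500 kg·yr [19] contains about $3\times10^7$ decays, for the half-life $9.2\times10^{19}$ yr used in Ref. [4].

## VII. Conclusion

We have formulated bound-state double-β decay, with exchange, for an atom in an arbitrary host. The integrated strength is fixed by the interior of the atom to within the strength of one cavity level, and this range is sharp. The bound-state rate depends strongly on the host, with an estimated ceiling near 10⁻³ of the two-neutrino rate for the isotopes considered.

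The sum of the bound and continuum contributions is much more stable. Up to the error in Eq. (17), smooth observables depend on the host only through the interior potential and the occupied orbitals. This settles, within the independent-electron theory, the question about crystals raised in Ref. [4]. It also revises the expectation expressed there, since the electron spectra of present and planned experiments cannot identify the bound-state mode.

Electron correlations, radiative corrections and the energy carried by shake-off lie outside our model. A direct observation of the bound-state mode would have to use information other than coarse energy spectra, such as the state of the daughter ion.
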